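\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Simpler Approximate Covering of Subcurves\\ under the Fr\'echet Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a polygonal curve with $n$ vertices in $\RR^d$ and a radius $\Delta$, let $k$ be the least number of line segments such that every point of the curve lies on a subcurve within Fr\'echet distance $\Delta$ of one of them. Br\"uning, Conradi and Driemel showed that $O(k\log k)$ segments achieving radius $11\Delta$ can be found in $\widetilde O(k^2n+kn^3)$ expected time and $\widetilde O(kn+n^3)$ space. Their proof bounds a VC-dimension and then combines $\eps$-nets with multiplicative weight updates. We give a short, elementary proof that needs none of these tools. Our algorithm runs greedy set cover on a few constant-size parts of the simplified curve, finds a point that is still uncovered, and adds the part around it. By a pigeonhole argument this happens only $k^{O(1)}$ times, so the greedy algorithm loses a factor of only $O(\log k)$. The algorithm is deterministic and uses $O(kn^3\log^2 n)$ time and $O(n^3\log n)$ space.
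\end{abstract}

\section{Introduction}

A long recording of a vehicle, an animal or a hand gesture often repeats a small number of movements, without marking where each begins or ends. Subtrajectory clustering asks us to recover these movements. Akitaya, Br\"uning, Chambers and Driemel~\cite{ABCD} cast this task as a covering problem: choose few simple center curves so that the input is a union of subcurves, each close to some center in the Fr\'echet distance. The problem is NP-hard, so one allows both more centers and a larger radius. Br\"uning, Conradi and Driemel~\cite{BCD} gave a strongly polynomial algorithm in which neither loss depends on the size of the input. In this paper we give a simpler proof of their main theorem.

\subsection{Preliminaries}

A \emph{polygonal curve} $A$ is a continuous, piecewise linear map from a closed interval of \emph{positions} to $\RR^d$. Its restriction to an interval $I=[a,b]$ is the \emph{subcurve} $A[I]=A[a,b]$. Segments are directed and may have length zero. For a segment $e:[0,1]\to\RR^d$, we write $e[x,x']$ for the segment from $e(x)$ to $e(x')$, also when $x>x'$.

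A \emph{traversal} of curves $A$ and $B$ is a pair $(f,g)$ of continuous non-decreasing maps from $[0,1]$ onto their intervals of positions. It \emph{matches} $f(u)$ with $g(u)$, and its \emph{cost} is $\max_u\|A(f(u))-B(g(u))\|$. The \emph{Fr\'echet distance} $d_F(A,B)$ is the minimum cost of a traversal. It satisfies the triangle inequality and is unchanged by monotone reparametrization. For two segments, it is the larger of the distance between their start points and the distance between their end points.

We use two standard facts from the work of Alt and Godau~\cite{AG}.
\begin{itemize}
\item For segments $e,g$ and a radius $r$, the \emph{free space} $\{(x,y)\in[0,1]^2 : \|e(x)-g(y)\|\le r\}$ is compact and convex. A leftmost, a rightmost, a lowest and a highest point of it can be found in constant time.
\item Given a curve $A$ with $N$ edges, a position $a$ and a segment $Q$, one pass through the free spaces of the edges finds all $b\ge a$ with $d_F(A[a,b],Q)\le r$ in $O(N)$ time. These $b$ form a closed set.
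\end{itemize}

\paragraph{Computational model.} As in~\cite{BCD}, we work on a real RAM with square roots, and the dimension $d$ is a constant. We write $\log x$ for $\max\{1,\log_2x\}$. The notation $\widetilde O(\cdot)$ suppresses powers of $\log n$.

\subsection{Problem definition}

The \emph{$r$-coverage} of a set $C$ of curves on a curve $A$ is
\[
\Psi_r(A,C)=\bigcup\,\bigl\{\,[a,b] : d_F(A[a,b],Q)\le r \text{ for some } Q\in C\,\bigr\}.
\]
If it contains every position of $A$, then $C$ is an \emph{$r$-covering} of $A$. Clearly $\Psi_r(A[I],C)\subseteq\Psi_r(A,C)$.

The input is a radius $\Delta>0$ and a polygonal curve $P:[1,n]\to\RR^d$ with $n\ge2$ vertices, placed at the integers. Throughout, $C^*$ is a smallest $\Delta$-covering of $P$ by segments, and $k=|C^*|$. The edges of $P$ form a covering, so $k<n$. An \emph{$(\alpha,\beta)$-approximate solution} is an $\alpha\Delta$-covering of $P$ by at most $\beta k$ segments.

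The following observation lets us split centers and move coverage from one curve to another.

\begin{observation}\label{obs:transfer}
Suppose that a traversal of $A$ and $B$ of cost at most $\rho$ matches $s$ with $t$.
\begin{enumerate}
\item[(a)] For every closed interval $I\ni t$ of positions of $B$, we have $s\in\Psi_\rho(A,\{B[I]\})$.
\item[(b)] If $s\in\Psi_r(A,C)$, then $t\in\Psi_{r+\rho}(B,C)$.
\end{enumerate}
\end{observation}

\begin{proof}
For (a), restrict the traversal to the moments at which it is in $I$. For (b), restrict it to a subcurve of $A$ that contains $s$ and is within distance $r$ of a member of $C$, and apply the triangle inequality.
\end{proof}

\subsection{Related work}

Buchin et al.~\cite{BBGLL} studied how to find one large cluster of subtrajectories under the Fr\'echet distance. Agarwal et al.~\cite{AFMNPT} proposed a global objective modeled on facility location. The covering formulation is due to Akitaya et al.~\cite{ABCD}, who obtain $O(k\log k)$ centers and radius $O(\Delta)$ in time that depends on the arclength of $P$.

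Br\"uning, Conradi and Driemel~\cite{BCD} removed this dependence. They compute an $(11,O(\log k))$-approximate solution in $\widetilde O(k^2n+kn^3)$ expected time and $\widetilde O(kn+n^3)$ space. Both~\cite{ABCD} and~\cite{BCD} construct a set system of bounded VC-dimension and apply the reweighting method of Br\"onnimann and Goodrich~\cite{BG}, which rests on the $\eps$-net theorem~\cite{HW}.

Later work uses the greedy set cover algorithm~\cite{Chv} instead. Conradi and Driemel~\cite{CD23} use it to compute centers with several edges. Van der Hoog, van der Horst and Ophelders~\cite{HHO} reduce the radius to $4\Delta$, with running time $O(kn^3\log^4n)$, and Conradi and Driemel~\cite{CD25} improve the running time further. These three algorithms guarantee $O(k\log n)$ centers, so they do not imply the theorem of~\cite{BCD}. We know of no earlier proof of the bound $O(k\log k)$ that avoids VC-dimension.

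\subsection{Our contribution}

We compute an $(11,O(\log k))$-approximate solution deterministically, in $O(kn^3\log^2n)$ time and $O(n^3\log n)$ space (Theorem~\ref{thm:main}). This gives the main theorem of~\cite{BCD} in full, with a worst-case time bound in place of an expected one. Apart from the facts listed in the preliminaries, the proof is self-contained.

The idea is that greedy set cover already loses only $O(\log k)$ if it is run on the right subproblem. On $m$ constant-size \emph{windows} of the simplified curve it loses $O(\log m)$. We show that the points of $P$ fall into $k^{O(1)}$ \emph{types}, and that covering the window of one point covers all points of its type at a larger radius (Theorem~\ref{thm:types}). This is the main new step, and it takes the place of the VC-dimension bound, the $\eps$-net theorem, the reweighting and the search for $k$. A second simplification concerns the candidate centers. We round a center by a convexity argument about a single pair of edges (Lemma~\ref{lem:round}), where~\cite{BCD} reroutes monotone paths through several cells in seven cases.

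The other ingredients are known, and we reprove what we need. The simplification is the greedy one of Agarwal, Har-Peled, Mustafa and Wang~\cite{AHMW}. Its three-edge property goes back to de Berg, Cook and Gudmundsson~\cite{BCG}. From~\cite{BCD} we take the use of subedges of the simplification as centers, the restriction to short subcurves, and extremal points of the free space. Candidates that span a power-of-two number of critical values come from~\cite{HHO}, where they are also combined with reversed subedges and greedy set cover. Solving a subproblem and adding a violated constraint is a classical scheme; see, for example,~\cite{Cla,CKMV}.

\paragraph{Centers with more vertices.} If $P$ has a $\Delta$-covering by $k_\ell$ curves with $\ell$ vertices each, then their edges form a $\Delta$-covering by Observation~\ref{obs:transfer}(a). Hence $k\le(\ell-1)k_\ell$, and our result extends to such centers by the same reduction as in~\cite{BCD}.

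\subsection{Roadmap}

Section~\ref{sec:structure} defines windows and finds a small candidate set for any family of them. Section~\ref{sec:algorithm} gives the algorithm and its subroutines. Section~\ref{sec:analysis} bounds the number of types and proves the main theorem.

\section{Structuring the problem}\label{sec:structure}

The goal of this section is Theorem~\ref{thm:candidates}, which reduces covering $m$ windows to a set cover instance whose size depends only on $m$.

\subsection{Simplifications and windows}

Call an interval $I$ \emph{straight} if $d_F(P[I],Q)\le\Delta$ for some segment $Q$. Call it \emph{optimal for $Q$}, or just \emph{optimal}, if in addition $Q\in C^*$. Every position lies in an optimal interval, and closed subintervals of straight intervals are straight.

\begin{definition}[Simplification]\label{def:simp}
A \emph{simplification} of $P$ consists of integers $1=t_1<\dots<t_q=n$ and a polygonal curve $S:[1,n]\to\RR^d$ that moves monotonically along the segment from $P(t_j)$ to $P(t_{j+1})$ during $[t_j,t_{j+1}]$, such that
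\begin{enumerate}
\item[(i)] $\|S(t)-P(t)\|\le2\Delta$ for all $t$, and
\item[(ii)] no straight interval contains three of the $t_j$.
\end{enumerate}
\end{definition}

We fix a simplification; Lemma~\ref{lem:simp} constructs one. Its \emph{edges} are the $q-1$ segments above. Giving $S$ the same positions as $P$ is a convenience for the analysis. When we compute with $S$, we parametrize each edge linearly, which does not affect what is covered.

\begin{definition}[Window]
For $1\le i<q$ and an integer $c\ge0$, let $N_c(i)=[t_{i-c},t_{i+1+c}]$, with indices clipped to the range $1,\dots,q$. The \emph{window} of $i$ is the curve $W_i=S[N_4(i)]$, and its \emph{core} is $N_2(i)$. A set $C$ of segments \emph{serves} $i$ if
\[ N_2(i)\subseteq\Psi_{6\Delta}(W_i,C). \]
It serves a set $X$ of indices if it serves each of them.
\end{definition}

A window has at most nine edges. We treat different windows as separate curves, even if they overlap on $S$. Property (ii) has the following consequence.

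\begin{observation}\label{obs:local}
A straight interval that meets $N_c(i)$ is contained in $N_{c+2}(i)$.
\end{observation}

\subsection{A small set of candidates}

Let $X$ be a set of $m\ge1$ indices, and let $E$ be the set of the at most $9m$ edges of their windows.

\begin{definition}[Candidates]\label{def:cand}
For $e,g\in E$, possibly equal, let
\[ F(e,g)=\{(x,y)\in[0,1]^2:\|e(x)-g(y)\|\le6\Delta\}. \]
If this set is nonempty, choose a leftmost, a rightmost, a lowest and a highest point of it. The \emph{critical values} $x_0<x_1<\cdots$ of $e$ are $0$, $1$ and the $x$-coordinates of the chosen points, over all $g\in E$. The \emph{candidate set} $B_X$ consists, for every $e\in E$, of all segments $e[x_a,x_b]$ such that $|a-b|$ is $0$ or one of $1,2,4,8,\dots$.
\end{definition}

Each edge has $O(m)$ critical values. So $B_X$ has size $O(m^2\log m)$ and can be computed in $O(m^2\log m)$ time.

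\begin{theorem}\label{thm:candidates}
Some set of at most $18k$ candidates from $B_X$ serves $X$.
\end{theorem}

\subsection{Proofs}

We first round an arbitrary subedge to candidates.

\begin{lemma}\label{lem:round}
For $e\in E$ and $0\le x\le x'\le1$, there is a set $C\subseteq B_X$ of at most six candidates such that $\Psi_{6\Delta}(W_i,\{e[x,x']\})\subseteq\Psi_{6\Delta}(W_i,C)$ for all $i\in X$.
\end{lemma}

\begin{proof}
For each of $x$ and $x'$, choose an interval $[x_a,x_{a+1}]$ containing it, and put both $e[x_a,x_{a+1}]$ and $e[x_{a+1},x_a]$ into $C$. If $[x,x']$ contains critical values, let $x_b$ be the first and $x_c$ the last of them. Add $e[x_b,x_{b+h}]$ and $e[x_{c-h},x_c]$, where $h$ is the largest power of two with $h\le c-b$, or $h=0$ if $b=c$. These two intervals have union $[x_b,x_c]$.

Consider a position of $W_i$ covered by $e[x,x']$, say at parameter $y$ on the edge $g$. A traversal that witnesses this matches it with some $z\in[x,x']$, so $(z,y)$ lies in $F=F(e,g)$. If $z\in[x_b,x_c]$, we are done by Observation~\ref{obs:transfer}(a). Otherwise $x_a<z<x_{a+1}$ for one of the two chosen intervals.

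None of the four chosen points of $F$ lies in the open vertical strip between $x_a$ and $x_{a+1}$, while $(z,y)$ does. Its leftmost and rightmost points therefore show that the convex set $F$ meets both boundary lines of the strip. The segments from $(z,y)$ to its lowest and highest points meet the boundary of the strip at a height at most $y$ and at a height at least $y$, respectively. If these two crossings lie on the same line, then $F$ contains the point of that line at height $y$, and we pair it with any point of $F$ on the other line. In either case we obtain
\[ (x_a,y_1),\ (x_{a+1},y_2)\in F\qquad\text{with $y$ between $y_1$ and $y_2$.} \]
If $y_1\le y_2$, then $d_F(g[y_1,y_2],e[x_a,x_{a+1}])\le6\Delta$. Otherwise $d_F(g[y_2,y_1],e[x_{a+1},x_a])\le6\Delta$. So $C$ covers the position.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:candidates}]
For each $Q\in C^*$, fix an interval $I_Q$ that is optimal for $Q$ and meets the core of some index in $X$, if such an interval exists. By Observation~\ref{obs:local} and property (ii), the curve $S[I_Q]$ consists of at most three subedges of edges in $E$. This gives at most $3k$ subedges in total.

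Let $i\in X$ and $s\in N_2(i)$, and let $I\ni s$ be optimal for some $Q$. Then $I_Q$ exists, and $I\subseteq N_4(i)$ by Observation~\ref{obs:local}. By property (i), both $S[I]$ and $S[I_Q]$ are within distance $3\Delta$ of $Q$, so $d_F(S[I],S[I_Q])\le6\Delta$. By Observation~\ref{obs:transfer}(a), one of the subedges of $S[I_Q]$ covers $s$ on $W_i$ with radius $6\Delta$. Thus the subedges serve $X$. Replace each by six candidates using Lemma~\ref{lem:round}.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

\subsection{Description}

For a position $t$, let $i(t)$ be the least $i$ with $t\in N_0(i)$. Algorithm~\ref{alg:main} maintains a set $X$ of indices and a set $C$ that serves $X$. In each round it finds an uncovered position $t$, adds $i(t)$ to $X$, and recomputes $C$ from scratch with the subroutine \textsc{Greedy} of Lemma~\ref{lem:greedy}. To limit the running time, it switches to the set of all indices after $\lceil\sqrt n\,\rceil$ rounds. It never needs to know $k$.

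\begin{algorithm}[ht]
\caption{Covering $P$ with radius $11\Delta$}\label{alg:main}
\begin{algorithmic}[1]
\State compute a simplification $S$ of $P$; \ $X\gets\emptyset$; \ $C\gets\emptyset$
\For{$\lceil\sqrt n\,\rceil$ rounds}
  \State pick $t\in[1,n]\setminus\Psi_{11\Delta}(P,C)$
  \State $X\gets X\cup\{i(t)\}$
  \State $C\gets\textsc{Greedy}(X)$
  \If{$\Psi_{11\Delta}(P,C)=[1,n]$} \Return $C$ \EndIf
\EndFor
\State \Return $\textsc{Greedy}(\{1,\dots,q-1\})$
\end{algorithmic}
\end{algorithm}

\subsection{Computing the coverage and covering windows}

\begin{lemma}\label{lem:coverage}
For a curve $A$ with $N$ edges and a segment $Q$, the set $\Psi_r(A,\{Q\})$ is a union of at most $N$ closed intervals, which can be computed in $O(N^2)$ time and $O(N)$ space.
\end{lemma}

\begin{proof}
For an edge $g$ of $A$, let $a$ be the first position on $g$ within distance $r$ of the start of $Q$, if there is one. Balls are convex, so a subcurve that starts on $g$ and is within distance $r$ of $Q$ remains so when it is extended back to $a$. The union of all such subcurves is therefore $[a,b]$, where $b$ is largest with $d_F(A[a,b],Q)\le r$, and it is empty if no such $b$ exists. One pass of $O(N)$ time per edge finds $b$.
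\end{proof}

\begin{lemma}\label{lem:greedy}
For a set $X$ of $m\ge1$ indices, a procedure $\textsc{Greedy}(X)$ finds $O(k\log m)$ segments that serve $X$, in $O(km^3\log^2m)$ time and $O(m^3\log m)$ space.
\end{lemma}

\begin{proof}
Compute the $6\Delta$-coverage of every candidate in $B_X$ on each of the $m$ windows, as $O(1)$ disjoint closed intervals (Lemma~\ref{lem:coverage}). Sort the endpoints within each window. They cut the cores into $U=O(m^3\log m)$ open intervals, which we call \emph{atoms}. A candidate covers an atom entirely or not at all. Since coverages are closed, a set of candidates serves $X$ exactly if it covers all atoms.

Repeatedly take the candidate that covers the most uncovered atoms. By Theorem~\ref{thm:candidates}, each step covers at least a $1/(18k)$ fraction of them, so there are at most $1+18k\ln U=O(k\log m)$ steps. Using prefix counts of the uncovered atoms, we evaluate a candidate in $O(m)$ time. A step thus takes $O(m^3\log m)$ time, and the initial sorting takes $O(m^3\log^2m)$ time.
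\end{proof}

\subsection{Computing the simplification}

\begin{lemma}\label{lem:simp}
A simplification of $P$ exists and can be computed in $O(n^2)$ time and $O(n)$ space.
\end{lemma}

\begin{proof}
Call $[a,b]$ \emph{flat} if $P[a,b]$ is within Fr\'echet distance $2\Delta$ of its chord, the segment from $P(a)$ to $P(b)$. A straight interval is flat, because a segment within distance $\Delta$ of $P[a,b]$ is also within distance $\Delta$ of the chord.

Put $t_1=1$. While $t_j<n$, let $t_{j+1}$ be the first integer $t>t_j$ such that $t=n$ or $[t_j,t+1]$ is not flat. This takes $O(n)$ tests of $O(n)$ time each. A straight interval containing $t_j,t_{j+1},t_{j+2}$ would contain $[t_j,t_{j+1}+1]$, which would then be flat. This proves (ii).

Each $[t_j,t_{j+1}]$ is flat, since it is an edge of $P$ or has passed the test. Take a traversal of cost at most $2\Delta$ with its chord. Set $S=P$ at $t_j$ and $t_{j+1}$. At each integer $t$ in between, let $S(t)$ be a point of the chord matched with $t$, and interpolate linearly. Then $S$ moves monotonically along the chord. Property (i) holds at the integers, and hence everywhere by convexity.
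\end{proof}

\section{Analysis of the algorithm}\label{sec:analysis}

\subsection{Overview}

We now prove the main result.

\begin{theorem}\label{thm:main}
Let $P$ be a polygonal curve with $n$ vertices in $\RR^d$, let $\Delta>0$, and let $k$ be the minimum size of a $\Delta$-covering of $P$ by segments. Algorithm~\ref{alg:main} deterministically computes an $(11,O(\log k))$-approximate solution in $O(kn^3\log^2n)$ time and $O(n^3\log n)$ space.
\end{theorem}

What remains is to bound the number of rounds in terms of $k$. The following theorem does this. Its types depend on $C^*$ and are used only in the analysis.

\begin{theorem}\label{thm:types}
The positions in $[1,n]$ can be partitioned into $O(k^{38})$ types with the following property. If $t$ and $t'$ have the same type and $C$ serves $i(t')$, then $t\in\Psi_{11\Delta}(P,C)$.
\end{theorem}

One might try to classify a window by the locations of its vertices. However, a vertex of $S$ can lie anywhere along an optimal segment, so these locations need not form few clusters. We therefore cut at the ends of optimal intervals, where $P$ is always close to one of the $2k$ endpoints of the segments in $C^*$.

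\subsection{Bounding the number of types}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Take the balls of radius $3\Delta$ around the endpoints of the segments in $C^*$. Since $d$ is constant, their union can be partitioned into $M=O(k)$ \emph{cells} of diameter at most $\Delta$. The \emph{label} of a segment with both endpoints in this union is the ordered pair of cells containing them. Two segments with the same label have Fr\'echet distance at most $\Delta$.

\medskip\noindent\emph{Pieces and guides.}
Fix a position $t$ and let $i=i(t)$. For each of the at most ten $t_j$ in $N_4(i)$, choose an optimal interval containing it. The convex hull $H$ of the chosen intervals contains $N_4(i)$. Their endpoints cut $H$ into closed \emph{pieces} $J_1,\dots,J_p$, in this order, where $p\le19$. We give each piece $J$ a segment $G$, its \emph{guide}. There are two kinds of pieces.
\begin{enumerate}
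\item The piece lies in a chosen interval, which is optimal for some $Q$. Let $G$ be the subsegment of $Q$ matched with $J$ by a traversal of cost at most $\Delta$. Then
\[ d_F(P[J],G)\le\Delta\qquad\text{and}\qquad d_F(S[J],G)\le3\Delta. \]
\item The piece lies in no chosen interval. Then its interior avoids all of them, so $J$ lies between two consecutive $t_j$. Let $G$ be the segment traced by $S[J]$. Then
\[ d_F(P[J],G)\le2\Delta\qquad\text{and}\qquad d_F(S[J],G)=0. \]
\end{enumerate}
In both cases the endpoints of $G$ are within distance $2\Delta$ of those of $P[J]$. These in turn are within distance $\Delta$ of endpoints of segments in $C^*$, because $J$ starts and ends at endpoints of optimal intervals. So every guide has a label.

Choose $h$ with $t\in J_h$. Then $J_h\subseteq N_2(i)$. Indeed, $J_h$ meets $N_0(i)$, and it is either straight, so that Observation~\ref{obs:local} applies, or lies between two consecutive $t_j$.

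\medskip\noindent\emph{Types.}
The \emph{type} of $t$ consists of $h$ and the sequence of the kinds and guide labels of $J_1,\dots,J_p$. There are at most $19^2(2M^2)^{19}=O(k^{38})$ types.

Let $t'$ have the same type as $t$, and mark its objects with primes. For each $j$, the pieces $J'_j$ and $J_j$ are of the same kind, and their guides are within distance $\Delta$. Passing through the two guides gives
\[
d_F(S[J'_j],P[J_j])\le
\begin{cases}
3\Delta+\Delta+\Delta & \text{for the first kind,}\\
0+\Delta+2\Delta & \text{for the second kind.}
\end{cases}
\]
Concatenating these traversals yields a traversal of $S[H']$ and $P[H]$ of cost at most $5\Delta$. It matches $t$ with some $s\in J'_h\subseteq N_2(i')$. If $C$ serves $i'$, then
\[ s\in\Psi_{6\Delta}(W_{i'},C)\subseteq\Psi_{6\Delta}(S[H'],C). \]
Observation~\ref{obs:transfer}(b) now gives $t\in\Psi_{11\Delta}(P[H],C)\subseteq\Psi_{11\Delta}(P,C)$.
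\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Radius.} A set returned inside the loop is an $11\Delta$-covering by the test. A set returned in the last line serves every index, so it is an $11\Delta$-covering by Theorem~\ref{thm:types} with $t'=t$.

\medskip\noindent\emph{Size.} When the algorithm picks $t$, the current set $C$ serves $i(t')$ for every position $t'$ picked earlier, yet it does not cover $t$. By Theorem~\ref{thm:types}, the picked positions have distinct types. So the number $R$ of rounds is $O(k^{38})$. The output comes from a call to \textsc{Greedy} with $m$ indices, where $m\le R$ inside the loop and $m<n\le R^2$ in the last line. In both cases $\log m=O(\log k)$, and the output has size $O(k\log k)$ by Lemma~\ref{lem:greedy}.

\medskip\noindent\emph{Time and space.} The simplification takes $O(n^2)$ time. In each round, \textsc{Greedy} takes $O(kn^{3/2}\log^2n)$ time and returns $O(k\log n)$ segments. We compute their coverage on $P$ by Lemma~\ref{lem:coverage} and sort the resulting $O(kn\log n)$ intervals. This finds an uncovered position, or shows that there is none, in $O(kn^2\log n)$ time. The loop therefore takes $O(kn^{5/2}\log n)$ time in total. The last line takes $O(kn^3\log^2n)$ time. Since $k<n$, no step uses more than $O(n^3\log n)$ space.
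\end{proof}

\section{Conclusions}

The factor $O(\log k)$ for covering a curve by segments follows from greedy set cover and a count of local patterns. We have not optimized the constant in this factor. Using cells of diameter $\eps\Delta$ in Theorem~\ref{thm:types}, and adjusting the radius tested by the algorithm, gives radius $(10+\eps)\Delta$ for any fixed $\eps>0$.

We have treated the theorem of~\cite{BCD} for general curves, and make no claim about its separate variants for $c$-packed curves or with implicit weight updates. It would be interesting to know whether a count of types can also bring the factor $O(\log n)$ of~\cite{HHO,CD25} down to $O(\log k)$ while keeping their radius $4\Delta$.

\end{document}
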